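\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bPi}{\mathbf{\Pi}}

\begin{document}

\title{Sharp convergence rates for renormalised singular SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subcritical semilinear heat equations driven by space-time white noise are solved by mollifying the noise at scale $\eps$ and renormalising. We show that almost surely, up to the explosion time, the error of this approximation is $O(\eps^r)$ for every $r<\min(\beta,1)$, where $\beta$ is the subcriticality exponent. The threshold is sharp. It equals $1/2$ for the generalised KPZ equation, which includes the Wong--Zakai problem for the stochastic heat equation, and for the three-dimensional Yang--Mills dynamic. It equals $1$ for $\Phi^4_3$ and for the two-dimensional Yang--Mills dynamic. The proof adapts an idea of Friz and Riedel from Gaussian rough paths: regularity is exchanged for a rate, but in a single noise of each tree.
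\end{abstract}

\maketitle

\section{Introduction}

The theory of \emph{regularity structures} \cite{Hai14,BHZ19,CH16,BCCH21} gives a meaning to systems
\begin{equation}\label{spde}
Lu=F(u,\nabla u)+\sigma(u)\xi,\qquad L=\partial_t-\Delta,
\end{equation}
where $u$ is an $\R^m$-valued function or distribution on $\R_+\times\T^d$ and $\xi=(\xi_1,\dots,\xi_n)$ consists of independent space-time white noises. One fixes $\rho\in C_c^\infty(\R^{1+d})$ with integral one, sets $\rho_\eps(t,x)=\eps^{-d-2}\rho(t/\eps^2,x/\eps)$ and $\xi_\eps=\rho_\eps*\xi$, and solves the classical equation
\begin{equation}\label{approx}
Lu_\eps=F(u_\eps,\nabla u_\eps)+\sigma(u_\eps)\xi_\eps+C_\eps(u_\eps,\nabla u_\eps).
\end{equation}
Here $C_\eps$ is the BPHZ counterterm, recalled in \eqref{counter}. If the equation is subcritical, $u_\eps$ converges in probability, locally in time, and the limit is by definition the solution. The standard proofs bound the error by a small power of $\eps$. Our aim is to find the correct power.

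For ordinary differential equations with Gaussian noise this question was answered by Friz and Riedel \cite{FR14}. Let $X,Y$ be two nearby Gaussian processes whose joint covariance has finite $\varrho$-variation, controlled by $\omega$. Their central estimate for the iterated integrals has the form
\begin{equation}\label{FR}
|\mathbf X^k_{s,t}-\mathbf Y^k_{s,t}|_{L^2}\lesssim \epsilon\,\omega^{\frac1{2\gamma}}\,\omega^{\frac{k-1}{2\varrho}},
\qquad \gamma>\varrho,\quad \frac1\gamma+\frac1\varrho>1,
\end{equation}
where the small factor $\epsilon$ improves as $\gamma$ grows. Only one of the $k$ factors loses regularity. That factor may therefore be measured beyond the threshold $\gamma=2$ at which Gaussian rough paths cease to exist. This is what produces the sharp rate $2H-1/2$ for fractional Brownian motion. We shall use the same mechanism for \eqref{spde}. We first specify the equations.

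\begin{definition}\label{def}
Put $\dd=d+2$. We consider two classes.
\begin{itemize}
\item[(I)] $d=1$, $\sigma$ is smooth, and $F$ is a polynomial of degree at most two in $\nabla u$ whose coefficients are smooth functions of $u$. We set $\beta=1/2$.
\item[(II)] $d\ge2$, $\sigma$ is constant, $F$ is a non-constant polynomial, and
\[
\beta:=\frac{\dd}2+\min\Big\{q\Big(1-\frac d2\Big)-p\Big\}>0 .
\]
The minimum is over the monomials of $F$, with $q\ge1$ the number of factors and $p$ the number of derivatives.
\end{itemize}
In both classes we write $r_*=\min(\beta,1)$.
\end{definition}

Class (I) is the generalised KPZ equation. In class (II), $\beta>0$ is the usual condition of subcriticality. There the solution is a distribution, and we prescribe initial data relative to its singular part, in the manner of \cite{DPD03,BCCH21}. Let $K$ be a truncation of the heat kernel with small support. Let $S_\eps$ be the sum of the renormalised stationary Picard terms of regularity less than $r_*$; the formula is \eqref{S}. For example,
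\[
S_\eps=0\ \text{ in class (I)},\qquad S_\eps=K*\sigma\xi_\eps\ \text{ if }d=2,
\]
\[
S_\eps=K*\xi_\eps-K*{:}(K*\xi_\eps)^3{:}\quad\text{for }\Phi^4_3 .
\]
We write $u_\eps=S_\eps+w_\eps$ and impose $w_\eps(0)=w_0$. The limit is denoted by $u=S+w$, and $T_*$ is the explosion time of $w$.

\begin{theorem}\label{main}
Let \eqref{spde} be of class (I) or (II), and let $r,a>0$ satisfy $r+a<r_*$. Outside a null set, the following holds for all $w_0\in C^a(\T^d)$ and $T<T_*$. For small $\eps$ the solution $u_\eps$ exists on $[0,T]$, and
\begin{equation}\label{rate1}
\sup_{t\le T}\|w_\eps(t)-w(t)\|_{C^a}=O(\eps^r)\qquad\text{as }\eps\to0 .
\end{equation}
In class (II) one also has, in the parabolic H\"older--Besov norm of any order $\alpha<1-d/2-r$,
\begin{equation}\label{rate2}
\|u_\eps-u\|_{C^\alpha((0,T)\times\T^d)}=O(\eps^r).
\end{equation}
\end{theorem}

\begin{corollary}
Almost surely, before the explosion time:
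\begin{enumerate}
\item For the generalised KPZ equation with a H\"older continuous initial condition, $u_\eps\to u$ uniformly with rate $\eps^r$, for every $r<1/2$. This includes KPZ, the equation of the Wong--Zakai theorem \cite{HP15}, and the geometric stochastic heat equations \cite{BGHZ22}.
\item For $\Phi^4_3$ and the two-dimensional Yang--Mills dynamic \cite{CCHS22}, $u_\eps\to u$ against test functions with rate $\eps^r$, for every $r<1$.
\item For the three-dimensional Yang--Mills--Higgs dynamic \cite{CCHS24}, the same holds for every $r<1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The monomial $u^3$ in $d=3$ gives $\beta=1$. The Yang--Mills equations, with DeTurck term, have leading monomial $u\nabla u$, which gives $\beta=2-d/2$.
\end{proof}

We comment on the result and on earlier work.

\begin{itemize}
\item The exponent $r_*$ cannot be improved over these classes, even if the error is only tested against a fixed smooth function. Section \ref{sec:sharp} gives equations whose error is at least of order $\eps^\beta$ for every mollifier. A mollifier with non-zero first spatial moment causes an error of order $\eps$ already in the linear equation.

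\item The rates in \cite{Hai14,HP15,CH16} come from lowering the degree of \emph{every} noise by a small amount. One can try to make that amount as large as possible. But the variance of a product of $q$ factors diverges once each of them has lost $\beta/q$ derivatives; see \cite{Hos16,Hai25} for this phenomenon. That route therefore ends at $1/4$ for KPZ and at $1/3$ for $\Phi^4_3$.

\item The closest earlier result known to us is due to Hairer and Matetski \cite{HM16}. Building on \cite{FR14}, they obtained the rate $1/2$ for Burgers-type equations, which are linear in $\nabla u$ and can be treated with rough paths in the space variable. Weak norms were used to improve rates for one-dimensional equations with additive noise by Gerencs\'er and Singh \cite{GS24}. Rates for Galerkin approximations of $\Phi^4_2$ were proved by Ma and Zhu \cite{MZ21}. We are not aware of a sharp rate for the generalised KPZ equation, for $\Phi^4_3$, or for the Yang--Mills dynamics.

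\item In \cite{FR14}, estimate \eqref{FR} is inserted into the solution map in a topology where all factors are rough. This is not possible here in general: $\Phi^4_3$ is no longer subcritical once its noise has lost half a derivative. We differentiate \eqref{approx} in $\eps$ instead. The derivative is linear in $\partial_\eps\xi_\eps$, so each of its trees contains this rough noise at most once. Linearised equations and trees with one distinguished noise are familiar from Malliavin calculus \cite{CFG17,Sch23} and from the spectral gap method \cite{LOTT24,HS24,BH23}. There the distinguished noise is a Cameron--Martin direction. Ours is random, rougher than $\xi$ and correlated with it, and it needs counterterms of its own.

\item The convergence is almost sure along the continuum $\eps\to0$. Once the form of the nonlinearity is fixed, the null set depends neither on its coefficients nor on $w_0$. In particular, $w_0$ may depend on the noise.

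\item We do not treat the endpoint $r=r_*$, lattice approximations, or class (II) with initial data of another form.
\end{itemize}

Section \ref{sec:not} fixes notation and states the three results from the literature on which the proof rests. Section \ref{sec:alg} introduces marked trees and shows that renormalisation commutes with differentiation in $\eps$. The stochastic estimates are in Section \ref{sec:est}. Theorem \ref{main} and its sharpness are proved in Section \ref{sec:main}.

\section{Notation and basic results}\label{sec:not}

We use the parabolic scaling and the reduced regularity structures of decorated trees from \cite{BHZ19}. The kernel $K$ agrees with the heat kernel near the origin and annihilates polynomials up to a high degree. Thus $LK=\delta_0+R$ with $R\in C_c^\infty$. A tree has the form
\begin{equation}\label{tree}
\tau=X^k\,\Xi_l\,I_{p_1}(\tau_1)\cdots I_{p_j}(\tau_j),
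\end{equation}
where $\Xi_0=1$ and $I_p$ stands for convolution with $\partial^pK$. Both noises and kernels count as edges. We write $I=I_0$ and treat systems by using vector-valued coefficients. Degrees are additive, with
\[
|X^k|=|k|=2k_0+k_1+\dots+k_d,\qquad |I_p(\tau)|=|\tau|+2-|p|,\qquad |\Xi_i|=-\frac\dd2-2\kappa .
\]
The \emph{nominal degree} $|\tau|_0$ is the value at $\kappa=0$. The number $\kappa>0$ will be small, and such that no tree containing a noise has integer degree. By subcriticality, only finitely many trees lie below any given degree. Hence a strict lower bound on nominal degrees persists for small $\kappa$.

Let $\cT$ be the structure generated by the rule of \eqref{spde}. In class (I), a node carries any number of edges $I$, together with either one noise or at most two edges $\nabla I$. In class (II), it carries either a single noise or a subset of the factors of a monomial of $F$. Induction gives $|\tau|_0\ge-\dd/2$ for every tree, and then
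\begin{equation}\label{gap}
|\tau|_0\ge r_*-\dd/2\qquad\text{if $\tau$ has at least two edges.}
\end{equation}
In class (I) the extreme cases are $\Xi I(\Xi)$ and $(\nabla I(\Xi))^2$. In class (II), \eqref{gap} follows from the definition of $\beta$.

Rules are always replaced by their completions, which remain subcritical \cite[Section 5]{BHZ19}. Each tree added in this way arises from an old one by contracting subtrees of negative degree. Contraction raises the degree, so lower bounds such as \eqref{gap} are preserved.

Let $\zeta=(\zeta_l)$ be a smooth, stationary, centred Gaussian noise, with canonical lift $\bPi$. For a function $\ell$ on trees that vanishes in non-negative degrees, the renormalisation map is
\begin{equation}\label{M}
M_\ell\tau=\sum_A c_A\,\ell(A_1)\cdots\ell(A_j)\;\tau/A .
\end{equation}
Here $A$ runs over the families $A_1,\dots,A_j$, $j\ge0$, of disjoint non-trivial subtrees of $\tau$, together with the redistributions of decorations. The tree $\tau/A$ is obtained by contraction. The combinatorial coefficients $c_A$ do not depend on the types of the noises. The \emph{BPHZ constants} are determined by
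\begin{equation}\label{bphz}
E(\bPi M_\ell\tau)(0)=0\qquad\text{whenever }|\tau|<0 .
\end{equation}
This expresses $\ell(\tau)$ through the constants of trees with fewer edges. The \emph{BPHZ model} $Z(\zeta)=(\Pi,\Gamma)$ is obtained by recentring $\bPi M_\ell$. We write $\|Z\|$ and $\|Z;Z'\|$ for the usual model norm and distance, on an arbitrary compact set and below a fixed large degree.

The first result we need is the Gaussian case of the BPHZ theorem of Hairer and Steele \cite{HS24}; see also \cite{CH16,BH23}. For a frequency $k=(k_0,k')\in\R\times\R^d$, put $|k|_{\mathfrak s}=|k_0|^{1/2}+|k'|$.

\begin{theorem}\label{HS}
Consider the structure generated by a complete subcritical rule with noises $\Xi_l$, and numbers $s_l\ge0$. Assume that $|\Xi_l|<-\dd/2-s_l$ for all $l$, and that every tree with at least two edges has degree greater than $-\dd/2$. For smooth functions $\psi=(\psi_l)$ supported in a fixed small ball, let $\zeta_l=\psi_l*\xi_{i(l)}$ and
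\[
[\psi]=\max_l\sup_k\frac{|\hat\psi_l(k)|}{(1+|k|_{\mathfrak s})^{s_l}} .
\]
Then $\sup_{[\psi]\le B}E\|Z(\zeta)\|<\infty$ for every $B<\infty$.
\end{theorem}

The bounds of \cite{HS24} depend on the noise only through the constant in a spectral gap inequality. In our setting the Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}\Phi(\zeta)\le C[\psi]^2\sum_lE\|\partial\Phi/\partial\zeta_l\|^2_{H^{s_l}}
\]
with parabolic Sobolev norms, whether or not the $\zeta_l$ are independent. The noise in \cite{HS24} lives on the whole space. This makes no difference here, because we take the supports of $K$ and $\psi$ so small that the model on a small ball has the same law on the torus.

The second result identifies the renormalised equation. Consider a nonlinearity $\bF(U)=\sum_lF_l(U,\nabla U)\Xi_l$ that obeys the rule. For \eqref{spde} we have $F_0=F$ and $F_i=\sigma_i$. For $\tau$ as in \eqref{tree}, set
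\begin{equation}\label{Ups}
\Upsilon[\tau]=(\partial^kD_{p_1}\cdots D_{p_j}F_l)(\Upsilon[\tau_1],\dots,\Upsilon[\tau_j]).
\end{equation}
Here $D_p$ is the derivative in the variable $\partial^pu$, and $\partial$ is the total derivative. Let $\tau!$ be the number of automorphisms of $\tau$, multiplied by the factorials of its polynomial decorations. The counterterm is
\begin{equation}\label{counter}
C=\sum_{|\tau|<0}\frac{\ell(\tau)}{\tau!}\Upsilon[\tau].
\end{equation}
For $\zeta=\xi_\eps$ we write $\ell_\eps$ and $C_\eps$. In both classes $C_\eps$ is smooth in $(\eps,u)$ and affine in $\nabla u$.

As in \cite{Hai14}, $\cD^\gamma$ and $\cD^{\gamma,\theta}$ are the spaces of modelled distributions, the latter with weight $\theta$ at the initial time. Further, $\cR$ is the reconstruction operator, and $\cK$ and $\cP$ lift convolution with $K$ and with the heat kernel.

\begin{theorem}[{\cite[Sections 3 and 5]{BCCH21}}]\label{BCCH}
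Use the BPHZ model of a smooth noise $\zeta$. Suppose that, on an open set, $U\in\cD^\gamma$, that $\bF(U)\in\cD^{\bar\gamma}$ with $\bar\gamma>0$, and that $U-I\bF(U)$ is polynomial in degrees below $\gamma$. Then, with $u=\cR U$ and $\zeta_0=1$,
\[
\cR\bF(U)=\sum_lF_l(u,\nabla u)\zeta_l+C(u,\nabla u).
\]
\end{theorem}

The third result is deterministic. The sectors in it may differ from one component to another.

\begin{theorem}[{\cite[Section 7]{Hai14}}]\label{FP}
Let $a\in(0,1)$. Let $\mathcal V$ be a sector spanned by the polynomials and by trees of degree greater than $a$. Let $\bar{\mathcal V}$ be a sector of regularity $\bar\alpha$ with $I\bar{\mathcal V}\subset\mathcal V$. Suppose that, for every initial time, the local map $G\colon\cD^{2,a}(\mathcal V)\to\cD^{\bar\gamma,\bar\theta}(\bar{\mathcal V})$ is locally Lipschitz jointly in its argument and in the admissible model, where
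\[
\bar\gamma>0,\qquad \min(\bar\alpha,\bar\theta)>a-2 .
\]
Then, for $w_0\in C^a$, the equation $W=\cP\mathbf 1_{t>0}G(W)+e^{t\Delta}w_0$ has a unique maximal solution. Its lifetime is finite only if $\|\cR W(t)\|_{C^a}$ becomes unbounded. If $Z_j\to Z$ and $T$ is less than the lifetime for $Z$, then the solutions for $Z_j$ eventually exist on $[0,T]$, and their reconstructions converge in $L^\infty([0,T];C^a)$.
\end{theorem}

\section{Marked trees and renormalisation}\label{sec:alg}

From now on $r$ and $a$ are as in Theorem \ref{main}. Our aim is to bound $\eps^{1-r}\partial_\eps u_\eps$. It solves a linear equation driven by $\xi_\eps$ and by
\[
\eta_\eps=\eps^{1-r}\partial_\eps\xi_\eps .
\]

\subsection{The marked structure}

We add noises $\dot\Xi_i$ of degree $|\Xi_i|-r$. We also add a second kernel type $\dot I$, with the same kernel and degree as $I$. The nodes allowed after an edge $I$ are the old ones. The nodes allowed after an edge $\dot I$ are the old ones with at most one outgoing edge dotted.

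This rule is subcritical. Indeed, assign to each dotted type the regularity of its undotted version minus $r$. In the defining inequality for $\dot I$, the left side then drops by $r$ and the right side by at most $r$. We call the resulting structure $\dot\cT$.

The dotted edges of a tree form a path from the root, so there is at most one dotted noise. The dots on kernels serve only to express this constraint by a rule. Lifts, constants and models do not see them, and we identify trees that differ only in these dots. For $\tau\in\cT$ and a noise edge $e$ of $\tau$, let $\tau^e$ be the tree with the noise at $e$ dotted. Set
\[
\delta\tau=\sum_e\tau^e .
\]

\begin{lemma}\label{degrees}
For small $\kappa$ the following hold.
\begin{enumerate}
\item Every tree of $\dot\cT$ with at least two edges has degree greater than $-\dd/2$.
\item If $\tau\in\cT$ has an even number of noises, then $|\tau^e|<0$ if and only if $|\tau|<0$.
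\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gap}, the nominal degrees in (1) are at least $r_*-r-\dd/2>-\dd/2$. In (2), $|\tau|_0$ is an integer. If $|\tau|_0\le0$, both trees have negative degree. If $|\tau|_0\ge1$, both have nominal degree at least $1-r>0$.
\end{proof}

The first part uses $r<\beta$ and the second uses $r<1$. This is where the value of $r_*$ comes from.

\subsection{Differentiating the constants}

The next lemma will be used twice, so we state it for an arbitrary structure that has been extended by dotted copies of its noises. A \emph{smooth family} of noises is one of the form $\zeta^s_l=\psi^s_l*\xi_{i(l)}$, with $\psi^s_l(z)$ smooth in $(s,z)$.

\begin{lemma}\label{leibniz}
Assume that the extension has property (2) of Lemma \ref{degrees}. Let $\zeta^s$ be a smooth family, with canonical lifts $\bPi^s$ and BPHZ constants $\ell^s$. Fix $s$ and $c\in\R$. Let $\tilde\bPi$ and $\tilde\ell$ belong to the noise $(\zeta^s,c\,\partial_s\zeta^s)$ on the extension. Then $\tilde\ell(\tau)=\ell^s(\tau)$ for every undotted tree $\tau$, and
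\begin{equation}\label{leib}
\tilde\ell(\delta\tau)=c\,\partial_s\ell^s(\tau),\qquad
\tilde\bPi M_{\tilde\ell}\,\delta\tau=c\,\partial_s\big(\bPi^sM_{\ell^s}\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
On undotted trees the two recursions \eqref{bphz} coincide. The canonical lift is multilinear in the noises, so
\begin{equation}\label{can}
\tilde\bPi\delta\tau=c\,\partial_s\bPi^s\tau .
\end{equation}
At a given point this is a Gaussian polynomial that depends smoothly on $s$ in every $L^p$. Hence $\partial_s$ commutes with expectations.

We prove the first identity in \eqref{leib} by induction on the number of edges. If $\tau$ has an odd number of noises, both sides vanish, because the noises are symmetric in law. If the number is even and $|\tau|\ge0$, both sides vanish by property (2).

In the remaining case, $\tau$ and all $\tau^e$ have negative degree. Then \eqref{bphz} reads
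\begin{equation}\label{rec}
\ell^s(\tau)=-\sideset{}{'}\sum_A c_A\,\ell^s(A_1)\cdots\ell^s(A_j)\,E(\bPi^s(\tau/A))(0),
\end{equation}
where every $A_i$ has fewer edges than $\tau$. Apply $c\,\partial_s$ and use the product rule. By the induction hypothesis and \eqref{can}, the factor that is differentiated becomes the sum over all ways of dotting one of its noises. Each noise edge of $\tau$ belongs to exactly one of $A_1,\dots,A_j,\tau/A$. We therefore obtain the sum over $e$ of the right-hand sides of \eqref{rec} for $\tau^e$. This sum is $\tilde\ell(\delta\tau)$.

The second identity follows by applying the same product rule to \eqref{M}.
\end{proof}

\subsection{The connection to the linearised equation}

On $\dot\cT$ we consider the system with nonlinearity $(\bF,\dot\bF)$, where
\begin{equation}\label{Fdot}
\dot\bF(U,\dot U)=DF(U,\nabla U)(\dot U,\nabla\dot U)+D\sigma(U)\dot U\,\Xi+\sigma(U)\dot\Xi .
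\end{equation}
It obeys the rule, since each term contains one dotted factor.

\begin{proposition}\label{lin}
For the noise $(\xi_\eps,c\,\partial_\eps\xi_\eps)$, the BPHZ counterterm of this system, as a function of $(u,v)$, is
\[
\Big(C_\eps(u,\nabla u),\ \ DC_\eps(u,\nabla u)(v,\nabla v)+c\,(\partial_\eps C_\eps)(u,\nabla u)\Big).
\]
Thus the renormalised system consists of \eqref{approx} and of the equation for $v=c\,\partial_\eps u_\eps$ obtained by differentiating \eqref{approx}.
\end{proposition}

\begin{proof}
Write the pair $(u,v)$ as $u+\iota v$, where $\iota^2=0$. Extend each smooth function $G$ of $u$ and its derivatives by
\[
G(u+\iota v)=G(u)+\iota\,DG(u)v .
\]
This extension commutes with products, with $\partial$ and with each $D_p$. In this notation, the coefficient of $\Xi_l$ in $(\bF,\dot\bF)$ is $F_l(u+\iota v)$, and the coefficient of $\dot\Xi_i$ is $\iota F_i(u+\iota v)$. By \eqref{Ups}, the elementary differentials of the extended system are
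\[
\tilde\Upsilon[\tau]=\Upsilon[\tau](u)+\iota\,D\Upsilon[\tau](u)v,\qquad
\tilde\Upsilon[\tau^e]=\iota\,\Upsilon[\tau](u).
\]
The undotted trees therefore contribute $C_\eps+\iota\,DC_\eps v$ to \eqref{counter}.

The automorphisms of $\tau^e$ are the automorphisms of $\tau$ that fix $e$. So exactly $\tau!/\tau^e!$ edges give the same marked tree as $e$. By Lemma \ref{leibniz}, the distinct markings of $\tau$ together contribute
\[
\frac{\iota}{\tau!}\sum_e\tilde\ell(\tau^e)\,\Upsilon[\tau]=\iota\,\frac{c\,\partial_\eps\ell_\eps(\tau)}{\tau!}\,\Upsilon[\tau].
\]
Summing over $\tau$ gives $\iota\,c\,\partial_\eps C_\eps$.
\end{proof}

\section{The main estimates}\label{sec:est}

\subsection{Curves of models}

We first turn the uniform bound of Theorem \ref{HS} into a bound on the length of a curve of models.

\begin{lemma}\label{curve}
In the setting of Theorem \ref{HS}, let $\zeta^s$ be a smooth family. Suppose that $[\psi^s]\le B$ and $[\partial_s\psi^s]\le b(s)$, with $b$ positive and continuous. Then there is a non-negative measurable process $Q_s$ with $EQ_s\le C(B)$ such that
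\[
\|Z(\zeta^{s_1});Z(\zeta^{s_2})\|\le\int_{s_1}^{s_2}b(s)Q_s\,ds\qquad\text{for all }s_1<s_2 .
\]
\end{lemma}

\begin{proof}
Add a copy of each noise type, with the \emph{same} degree, and allow it wherever the original is allowed. The new structure satisfies the assumptions of Theorem \ref{HS} and of Lemma \ref{leibniz}. Within this proof, $\delta$ refers to these copies.

Let $\tilde Z^s=(\tilde\Pi,\tilde\Gamma)$ be the BPHZ model of $(\zeta^s,b(s)^{-1}\partial_s\zeta^s)$. Theorem \ref{HS} gives $E\|\tilde Z^s\|\le C(B)$.

Recentring expresses $\Pi_z\tau$, and the coefficients of $\Gamma_{zz'}\tau$, as sums of products of linear expressions in $\bPi M_\ell$. The factors are evaluated on disjoint pieces of $\tau$, and the terms that occur depend only on degrees. Marking does not change degrees here. So \eqref{leib} and the product rule give
\[
\partial_s\Pi^s_z\tau=b(s)\,\tilde\Pi_z\delta\tau,\qquad
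\partial_s\Gamma^s_{zz'}\tau=b(s)\,\pi\,\tilde\Gamma_{zz'}\delta\tau ,
\]
where $\pi$ is the projection onto the trees without copies. Test the first identity against a rescaled test function, integrate both in $s$, and take suprema. The claim follows with $Q_s=C\|\tilde Z^s\|$.
\end{proof}

\subsection{The marked model}

On $\dot\cT$ consider the two families of BPHZ models
\[
\dot Z_\eps=Z(\xi_\eps,\eta_\eps),\qquad \dot Z^0_\eps=Z(\xi_\eps,0).
\]
Both restrict to $Z(\xi_\eps)$ on $\cT$. The following proposition plays the role of \eqref{FR}.

\begin{proposition}\label{conv}
Almost surely, $\dot Z_\eps$ and $\dot Z^0_\eps$ converge as $\eps\to0$ to the same admissible model $\dot Z$.
\end{proposition}

\begin{proof}
Take $s_l=\kappa$ for the undotted noises and $s_l=r+\kappa\le1$ for the dotted ones. By Lemma \ref{degrees}(1), Theorem \ref{HS} applies to $\dot\cT$.

For $j\ge1$ we have $(\eps\partial_\eps)^j\hat\rho_\eps(k)=m_j(\eps^2k_0,\eps k')$, where $m_j$ is a Schwartz function with $m_j(0)=0$. Hence
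\begin{equation}\label{interp}
|(\eps\partial_\eps)^j\hat\rho_\eps(k)|\le C_j\min(1,\eps|k|_{\mathfrak s})\le C_j(\eps|k|_{\mathfrak s})^{\vartheta},\qquad 0\le\vartheta\le1 .
\end{equation}
For $\lambda\in[0,1]$ put $\psi^{\eps,\lambda}=(\rho_\eps,\lambda\eps^{1-r}\partial_\eps\rho_\eps)$. Use \eqref{interp} with $\vartheta=\kappa$ in the first component and with $\vartheta=r+\kappa$ in the second. For small $\eps$ this gives
\[
[\psi^{\eps,\lambda}]\le C,\qquad
[\partial_\eps\psi^{\eps,\lambda}]\le C\eps^{\kappa-1},\qquad
[\partial_\lambda\psi^{\eps,\lambda}]\le C\eps^{\kappa}.
\]

Apply Lemma \ref{curve} in the variable $\eps$, once for $\lambda=0$ and once for $\lambda=1$. The integral $\int_0^{\eps_0}\eps^{\kappa-1}Q_\eps\,d\eps$ has finite expectation. Both families are therefore almost surely Cauchy, and they converge because the space of admissible models is complete.

Next apply Lemma \ref{curve} in the variable $\lambda$. It gives $E\|\dot Z_\eps;\dot Z^0_\eps\|\le C\eps^\kappa$, so the two limits agree. Finally, exhaust $\R\times\T^d$ by countably many compact sets.
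\end{proof}

\section{Main result}\label{sec:main}

\subsection{The fixed point problem}

In class (I) put $\bN=0$. In class (II), let $\mathcal Q_{<\gamma}$ be the projection onto nominal degrees below $\gamma$, and define
\[
\bS^-=\mathcal Q_{<0}\,I\bF(\bS^-),\qquad \bN=\mathcal Q_{<r_*-2}\,\bF(\bS^-).
\]
The first equation is solved by iteration from zero. Each step gains at least $\beta$ in nominal degree, so the iteration terminates. The trees of $\bS^-$ and $\bF(\bS^-)$ have no polynomial decorations, and all their branches have negative degree. They are therefore fixed by the structure group, and so are their markings.

In both classes set
\begin{equation}\label{S}
\bS=\cK\bN,\qquad \dot\bS=\cK\delta\bN,\qquad S_\eps=K*\cR_\eps\bN ,
\end{equation}
where $\cR_\eps$ is the reconstruction operator of $\dot Z_\eps$. The modelled distributions $\bS$ and $\dot\bS$ have arbitrarily high order. Since $\bN$ and $\delta\bN$ need no recentring, \eqref{leib} gives
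\begin{equation}\label{Sdot}
\cR_\eps\dot\bS=\eps^{1-r}\partial_\eps S_\eps .
\end{equation}
The remainders solve
\begin{equation}\label{system}
\begin{aligned}
W&=\cP\mathbf 1_{t>0}\big(\bF(\bS+W)-\bN-R*\cR\bN\big)+e^{t\Delta}w_0,\\
\dot W&=\cP\mathbf 1_{t>0}\big(\dot\bF(\bS+W,\dot\bS+\dot W)-\delta\bN-R*\cR\delta\bN\big),
\end{aligned}
\end{equation}
where smooth functions are identified with their Taylor expansions. The first line involves only $\cT$. For the limiting model, it is the equation that defines $w$ and $T_*$.

\begin{lemma}\label{wp}
For small $\kappa$, Theorem \ref{FP} applies to \eqref{system}.
\end{lemma}

\begin{proof}
Take the sectors generated by iterating \eqref{system}. We use the rules for products, smooth functions and derivatives of modelled distributions, all of which are locally Lipschitz in the model; see \cite[Section 6]{Hai14} and \cite[Section 3]{HP15}.

Suppose that $f_i\in\cD^{\gamma_i,\theta_i}$ takes values in a sector of regularity $\alpha_i$, and call $\min(\alpha_i,\theta_i)$ its \emph{weight}. The weight of a product is at least the sum of the weights. Its exponent $\gamma$ is $\min_i(\gamma_i+\sum_{j\ne i}\alpha_j)$. Below we omit corrections of size $O(\kappa)$, which is allowed because the final inequalities are strict.

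\emph{Class (I).} Both $W$ and $\dot W$ are function-like. Their lowest non-polynomial degrees are $1/2$ and $1/2-r$. The terms containing $\Xi$ or $\dot\Xi$ have weight at least $-3/2-r>a-2$, and exponent $\gamma$ at least $1/2-r>0$.

The gradients $\nabla W$ and $\nabla\dot W$ lie in $\cD^{1,a-1}$, in sectors of regularity $-1/2$ and $-1/2-r$. Both regularities exceed $a-1$. Each remaining term contains at most two gradients. It therefore has weight at least $2a-2>a-2$, and exponent $\gamma$ at least $1-(1/2+r)>0$.

\emph{Class (II).} Write $\bS=\bS^-+\bS^+$ and $\dot\bS=\delta\bS^-+\dot\bS^+$. We have the following lower bounds for the weights, and a gradient lowers each of them by one:
\[
\begin{array}{c|ccccc}
\text{factor}&\bS^-&\delta\bS^-&\bS^+&\dot\bS^+&W,\ \dot W\\ \hline
\text{weight}&1-d/2&1-d/2-r&0&-r&0
\end{array}
\]
Expand $\bF(\bS^-+\bS^++W)-\bN$. One term is $\bF(\bS^-)-\bN$, a constant combination of invariant trees of degree at least $r_*-2$. Every other term is a monomial of $F$ in which at least one factor comes from $\bS^+$ or $W$.

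If all factors came from $\bS^-$, the weights would add up to at least $\beta-\dd/2$. Replacing one factor gains $d/2-1$, and further replacements lose nothing. So the weights add up to at least
\[
\beta-\frac\dd2+\frac d2-1=\beta-2\ge r_*-2 .
\]
The second line of \eqref{system} contains $\delta(\bF(\bS^-)-\bN)$, and the same monomials with one factor dotted. This costs at most $r$. All weights are thus at least $r_*-r-2>a-2$.

The exponent $\gamma$ is limited only by the factors $W,\dot W$ and their gradients. For these it equals $2$ plus the weight used above. Hence each term has exponent at least $r_*-r>0$.

In both classes these bounds also show, by induction over the iteration, that the non-polynomial trees in $W$ and $\dot W$ have degree greater than $a$. The terms containing $R$ are smooth and depend on the model in a Lipschitz way.
\end{proof}

\begin{lemma}\label{ident}
For the model $\dot Z_\eps$, the solution of \eqref{system} satisfies
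\[
\cR W=w_\eps,\qquad \cR\dot W=\eps^{1-r}\partial_\eps w_\eps
\]
throughout its lifetime. For the model $\dot Z^0_\eps$ it satisfies $\cR\dot W=0$.
\end{lemma}

\begin{proof}
On $\{t>0\}$, the pair $(\bS+W,\dot\bS+\dot W)$ satisfies the assumptions of Theorem \ref{BCCH}. Since $LK=\delta_0+R$, its reconstruction $(u,v)$ solves $Lu=\cR\bF$ and $Lv=\cR\dot\bF$. By Proposition \ref{lin}, these are \eqref{approx} and its differentiated version, with $c=\eps^{1-r}$ for $\dot Z_\eps$ and $c=0$ for $\dot Z^0_\eps$. We subtract the stationary parts and use \eqref{Sdot}. Then $f=\cR W$ and $h=\cR\dot W$ are mild solutions of
\begin{equation}\label{classical}
\begin{aligned}
Lf&=g_\eps(\cdot,f,\nabla f),& f(0)&=w_0,\\
Lh&=Dg_\eps(\cdot,f,\nabla f)(h,\nabla h)+c\,(\partial_\eps g_\eps)(\cdot,f,\nabla f),& h(0)&=0 .
\end{aligned}
\end{equation}
Here $g_\eps$ is smooth in all variables, including $\eps>0$, and at most quadratic in $\nabla f$.

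The model is smooth and $W,\dot W\in\cD^{2,a}$. Hence $f$ and $h$ lie in the space with norm
\[
\sup_{0<t\le T}\big(\|f(t)\|_\infty+t^{(1-a)/2}\|\nabla f(t)\|_\infty\big).
\]
On this space the Duhamel map of the first equation is continuously differentiable in $(\eps,f)$, because the worst singularity $t^{a-1}$ is integrable. Its derivative in $f$ is a Volterra operator whose norm is small on short time intervals. So the linear equation in \eqref{classical} is uniquely solvable. By the implicit function theorem, $f=w_\eps$ is continuously differentiable in $\eps$, and $h=c\,\partial_\eps w_\eps$.
\end{proof}

\subsection{The rate}

\begin{proof}[Proof of Theorem \ref{main}]
Work on the event of Proposition \ref{conv}, which does not involve $w_0$ or the coefficients. Solve \eqref{system} for the limiting model $\dot Z$. The first component reconstructs to $w$.

Since $\dot Z^0_\eps\to\dot Z$, Lemma \ref{ident} and Theorem \ref{FP} show that the second component reconstructs to zero throughout the lifetime of the system. By the explosion criterion, this lifetime is therefore $T_*$.

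Now let $T<T_*$ and use the other approximation, $\dot Z_\eps\to\dot Z$. By Theorem \ref{FP}, the system for $\dot Z_\eps$ has a solution on $[0,T]$ for all small $\eps$. Together with Lemma \ref{ident}, the same theorem gives
\[
w_\eps\to w\quad\text{and}\quad \eps^{1-r}\partial_\eps w_\eps\to0\qquad\text{in }L^\infty([0,T];C^a).
\]
Consequently, for $0<\eps'<\eps$ with $\eps$ small,
\[
\sup_{t\le T}\|w_\eps(t)-w_{\eps'}(t)\|_{C^a}\le\int_{\eps'}^{\eps}s^{r-1}\,ds\le\frac{\eps^r}{r}.
\]
Letting $\eps'\to0$ proves \eqref{rate1}.

In class (II), $\dot\bS$ takes values in a sector of regularity $1-d/2-r-2\kappa$. This exceeds $\alpha$ for small $\kappa$, and countably many values of $\kappa$ suffice for all $\alpha$. By \eqref{Sdot} and the reconstruction theorem, $\eps^{1-r}\partial_\eps S_\eps$ is locally bounded in $C^\alpha$, uniformly in small $\eps$. The same integration gives $S_\eps-S=O(\eps^r)$ in $C^\alpha$. Adding \eqref{rate1} proves \eqref{rate2}.
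\end{proof}

\subsection{Sharpness}\label{sec:sharp}

For the linear equation $Lu=\xi$ and a test function $\varphi$ supported in $\{t>0\}$,
\[
\langle u_\eps-u,L^*\varphi\rangle=\langle\xi_\eps-\xi,\varphi\rangle .
\]
If $\int x\rho\ne0$, this Gaussian variable has standard deviation of order $\eps$ for suitable $\varphi$. So the restriction $r\le1$ is necessary for general mollifiers.

To show that $r\le\beta$ is necessary, we isolate one monomial. For $q\ge2$ and $p_1,\dots,p_q\in\{0,1\}$, consider
\begin{equation}\label{tri}
Lu^j=\xi_j\quad(1\le j\le q),\qquad Lu^{q+1}=\prod_{j=1}^q\partial_1^{p_j}u^j,\qquad w_0=0 .
\end{equation}
Assume that this system is of class (II), or that $d=1$, $q=2$ and $p_1=p_2=1$. In either case
\[
2\beta=\sum_{j=1}^q(4-2p_j)-(q-1)\dd .
\]
These examples include the leading monomials of KPZ, $\Phi^4_3$ and Yang--Mills. The system is triangular, so it does not explode.

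\begin{proposition}
There is a test function $\chi$ with the following property. For every mollifier there is $c>0$ such that, for all small $\eps$, the solutions of \eqref{tri} satisfy
\[
P\big(|\langle u^{q+1}_\eps-u^{q+1},\chi\rangle|\ge c\,\eps^\beta\big)\ge c .
\]
\end{proposition}

\begin{proof}
If $\Upsilon[\tau]\neq0$, then each $\xi_j$ occurs in $\tau$ at most once. The symmetries $\xi_j\mapsto-\xi_j$ therefore give $C_\eps=0$.

Take a non-zero, non-negative test function $\varphi=\varphi(t)$ supported in $(1,2)$, and put $\chi=L^*\varphi$. Then
\[
\langle u_\eps^{q+1},\chi\rangle=\int\varphi\prod_j\partial_1^{p_j}u^j_\eps .
\]
For $z$ in the support of $\varphi$ we can write $\partial_1^{p_j}u_\eps^j(z)=\langle g^j_z,\xi_{j,\eps}\rangle$. The difference $g^j_z-\partial_1^{p_j}K(z-\cdot)$ is compactly supported in time, and all its spatial derivatives are bounded uniformly in $z$.

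The error $\mathcal E_\eps=\langle u^{q+1}_\eps-u^{q+1},\chi\rangle$ is thus a multiple Wiener integral in the independent noises $\xi_1,\dots,\xi_q$. In a fixed chaos, convergence in probability implies convergence in $L^2$. By Plancherel's theorem,
\[
E\mathcal E_\eps^2=c_0\int\Big|\prod_j\hat\rho_\eps(-k_j)-1\Big|^2|f(k)|^2\,dk,\qquad
f(k)=\int\varphi(z)\prod_j\hat g^j_z(k_j)\,dz ,
\]
where the spatial frequencies are summed over the dual lattice.

Choose $\Lambda$ so that $|\hat\rho(k)|\le1/2$ whenever $|k'|\ge\Lambda$. Let $\Omega_\eps$ be the set of $(k_1,\dots,k_q)$ such that
\[
|k_{j,1}|\ge\frac\Lambda\eps,\quad |k_j|_{\mathfrak s}\le\frac{4q\Lambda}\eps\quad\text{for all }j,\qquad
\sum_jk_j'=0,\qquad\Big|\sum_jk_{j,0}\Big|\le\frac12 .
\]
The first $q-1$ frequencies may be chosen freely in a parabolic box of side proportional to $1/\eps$. Hence $\Omega_\eps$ has measure at least $c\,\eps^{-(q-1)\dd}$.

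On $\Omega_\eps$, the spatially smooth parts of the $g^j_z$ contribute $O(\eps^N)$ to $f$, for every $N$. Moreover, $|\hat K(k_j)|\ge c\,\eps^2$ because $LK=\delta_0+R$, and $|\hat\varphi(\sum_jk_j)|\ge c$. It follows that $|f|\ge c\prod_j\eps^{2-p_j}$ on $\Omega_\eps$. The factor containing $\hat\rho_\eps$ is at least $1/4$ there. Altogether,
\[
E\mathcal E_\eps^2\ge c\,\eps^{\sum_j(4-2p_j)-(q-1)\dd}=c\,\eps^{2\beta}.
\]
The $L^2$ and $L^4$ norms are equivalent on a fixed chaos, so the Paley--Zygmund inequality completes the proof.
\end{proof}

\end{document}
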